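\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\z}{\mathfrak z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title[Taylor coefficients of Delta at CM points]{Non-vanishing of Taylor coefficients of Delta at CM points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O'Sullivan and Risager found a recursion for the Taylor coefficients of Ramanujan's Delta function at CM points, and iterated it modulo primes to show that no non-trivial coefficient vanishes at nine such points. We give short proofs of both theorems that can be checked by hand. The recursion comes from Euler's identity for homogeneous polynomials, and the non-vanishing from three congruences of step $1$, $3$ and $4$. The same congruences extend the non-vanishing to every imaginary quadratic field in which one of $2$, $3$, $5$, $7$ splits.
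\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Write $\HH$ for the upper half-plane, $\Gamma=\mathrm{SL}(2,\Z)$ and $q=e^{2\pi i z}$. A well-known question of Lehmer \cite{Le} asks whether any coefficient $\tau(n)$ of the weight $12$ cusp form
$$
\Delta(z)=q\prod_{n\geqslant 1}(1-q^n)^{24}=\sum_{n\geqslant 1}\tau(n)q^n
$$
can vanish. The question also makes sense with the cusp replaced by a point $z=x+iy\in\HH$. Following Petersson \cite{Pe}, and in the normalization of \cite{OR}, the \emph{Fourier} (or \emph{Taylor}) \emph{coefficients of $\Delta$ at $z$} are defined by
\begin{equation}\label{def}
\frac{(2iy)^6}{(1-w)^{12}}\,\Delta\left(\frac{z-\overline z w}{1-w}\right)=\sum_{m\geqslant 0}c_z(\Delta,m)\,w^m \qquad (|w|<1).
\end{equation}
Throughout, $D$ is a negative fundamental discriminant, and $\z_D$ is the CM point $\sqrt D/2$ or $(1+\sqrt D)/2$ according as $D$ is even or odd. Since $\z_{-4}$ and $\z_{-3}$ are elliptic points, $c_{\z_D}(\Delta,m)$ is forced to vanish when $D=-4$ and $2\nmid m$, and when $D=-3$ and $3\nmid m$. All other coefficients $c_{\z_D}(\Delta,m)$ are called \emph{non-trivial}.

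Polynomial recursions for coefficients at CM points go back to Rodriguez Villegas and Zagier \cite{VZ}, \cite[\S 6.3]{Za}; see Geng \cite{Ge} for recent analogues on Shimura curves. Modulo a prime $l>3$, the suitably normalized coefficients are eventually periodic if $l$ splits in $\Q(\sqrt D)$, by work of Katz \cite{Ka} and of Datskovsky and Guerzhoy \cite{DG} (see also \cite{GMR}). If $l$ does not split they are eventually zero, by work of Larson and Smith \cite{LS}. These results leave open whether a period contains a zero.

\subsection{The main results}
Our purpose is to give simpler proofs of the following two theorems of O'Sullivan and Risager \cite[Theorems 1.2 and 1.3]{OR}.

\begin{theorem}\label{rec}
For each $\z=\z_D$ there are a number field $K$, non-zero constants $\kappa,\lambda\in\C$ and polynomials $a_1,\dots,a_4\in\OO_K[t]$, all explicit, such that
$$
c_\z(\Delta,m)=\kappa\,\frac{\lambda^m}{m!}\,q_m(0)\qquad(m\geqslant 0),
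$$
where the $q_m\in\OO_K[t]$ are determined by $q_0=1$, $q_1=a_1$ and
\begin{equation}\label{qrec}
q_{n+1}=(a_1+na_2)\,q_n+a_3\,q_n'+n(n+11)\,a_4\,q_{n-1}\qquad(n\geqslant 1).
\end{equation}
\end{theorem}

\begin{theorem}\label{nine}
If $D$ belongs to
$
\mathscr D:=\{-3,-4,-7,-8,-11,-15,-19,-20,-24\},
$
then no non-trivial coefficient $c_{\z_D}(\Delta,m)$ vanishes.
\end{theorem}

In \cite{OR}, Theorem \ref{rec} is obtained from modified Serre derivatives, built on a meromorphic quasimodular form adapted to $\z$. Theorem \ref{nine} is then proved by nine separate computations. Each runs \eqref{qrec} modulo a prime until the polynomials repeat up to a scalar; for $D=-8$ this means going as far as $q_{551}$.

We work instead with one sequence of polynomials $F_m(P,Q,R)$, independent of the point, whose values give the coefficients. These polynomials occur in \cite[\S 7]{OR}, where their zeros are studied numerically. Restricting them to a line parallel to a coordinate axis gives Theorem \ref{rec}, in \S\ref{srec}. In \S\ref{scm} we observe that, modulo three ideals preserved by differentiation,
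$$
F_{m+4}\equiv Q^2F_m,\qquad F_{m+3}\equiv RF_m,\qquad F_{m+1}\equiv PF_m
$$
respectively. This reduces Theorem \ref{nine} to inspecting $F_0$, $F_1$ and $F_2$, with no use of \eqref{qrec}. The only facts quoted in the two proofs are Ramanujan's differential equations and the classical CM values of $E_2^*$, $E_4$, $E_6$. Both are also quoted in \cite{OR}.

It is suggested in \cite[Remark 2]{OR} that non-vanishing may hold at every CM point. Our congruences confirm this for infinitely many $D$.

\begin{theorem}\label{split}
The conclusion of Theorem \ref{nine} holds whenever at least one of $2$, $3$, $5$, $7$ splits in $\Q(\sqrt D)$.
\end{theorem}

This supplement is proved in \S\ref{sarith}, which is not needed for Theorems \ref{rec} and \ref{nine}. The first discriminant that it misses is $-43$.

\section{An application}
For $z\in\HH$ and $m\geqslant 0$, Petersson's elliptic Poincar\'e series of weight $12$ is
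$$
\Phi_{z,m}(u):=\sum_{\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma}\frac{(\gamma u-z)^m}{(\gamma u-\overline z)^{m+12}(cu+d)^{12}}.
$$
The inner product $\langle\Delta,\Phi_{z,m}\rangle$ is a non-zero multiple of $c_z(\Delta,m)$, by \cite{Pe}. As in \cite[\S 2.1]{OR}, where $D\in\mathscr D$, this has the following consequence.

\begin{cor}
If $D$ is as in Theorem \ref{split} and $c_{\z_D}(\Delta,m)$ is non-trivial, then $\Phi_{\z_D,m}\not\equiv 0$.
\end{cor}

\section{Fourier coefficients as polynomial values}

\subsection{The polynomials $F_m$}
Let $E_2,E_4,E_6$ be the Eisenstein series with constant term $1$, and put $E_2^*=E_2-3/(\pi y)$. The Maass operator $\partial$ acts in weight $k$ as $\frac1{2\pi i}\bigl(\frac{\partial}{\partial z}+\frac{k}{z-\overline z}\bigr)$. It raises weights by $2$ and satisfies the product rule. With $(P,Q,R)=(E_2^*,E_4,E_6)$, Ramanujan's equations \cite[\S 5]{Za} read $\partial\Delta=P\Delta$ and
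\begin{equation}\label{ram}
\partial P=\frac{P^2-Q}{12},\qquad \partial Q=\frac{PQ-R}{3},\qquad \partial R=\frac{PR-Q^2}{2}.
\end{equation}
From now on $P,Q,R$ are indeterminates of weights $2,4,6$, and $\partial$ also denotes the derivation of $\Q[P,Q,R]$ given by \eqref{ram}. Define
$$
F_0:=1,\qquad F_{m+1}:=(\partial+P)F_m .
$$
Then $F_m$ is homogeneous of weight $2m$, and $\partial^m\Delta=F_m(E_2^*,E_4,E_6)\,\Delta$. We need four of these polynomials explicitly:
\begin{equation}\label{first}
\begin{gathered}
F_1=P,\qquad 12F_2=13P^2-Q,\qquad 72F_3=91P^3-21PQ+2R,\\
288F_4=455P^4-210P^2Q+40PR+3Q^2 .
\end{gathered}
\end{equation}
The next formula is standard (compare \cite[Proposition 17]{Za}). We include its proof.

\begin{lemma}\label{taylor}
For $z\in\HH$ we have $m!\,c_z(\Delta,m)=(2iy)^6(-4\pi y)^m\,\partial^m\Delta(z)$.
\end{lemma}

\begin{proof}
Put $u=\overline z+2iy/(1-w)$. The left side of \eqref{def} is $(2iy)^{-6}(u-\overline z)^{12}\Delta(u)$, and for holomorphic $g$,
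$$
\frac{d}{dw}\Bigl[(u-\overline z)^k g(u)\Bigr]=\frac{\pi}{y}\,(u-\overline z)^{k+2}\cdot\frac1{2\pi i}\Bigl(\frac{d}{du}+\frac{k}{u-\overline z}\Bigr)g(u).
$$
Apply this $m$ times and set $w=0$, so that $u=z$. Since $\partial/\partial z$ treats $\overline z$ as a constant, the result is $(2iy)^{6+2m}(\pi/y)^m\partial^m\Delta(z)$.
\end{proof}

\subsection{Values at CM points}
Let $\z=\z_D$. If $\Q(\sqrt D)$ has class number $h$ and contains $w_D$ roots of unity, its Chowla--Selberg period is
$$
\Omega=\frac1{\sqrt{2\pi|D|}}\prod_{j=1}^{|D|-1}\Gamma(j/|D|)^{\left(\frac Dj\right)w_D/(4h)} .
$$
By the theory of complex multiplication \cite[\S 6.3]{Za}, the numbers $E_2^*(\z)/\Omega^2$, $E_4(\z)/\Omega^4$ and $E_6(\z)/\Omega^6$ are algebraic. Let $s$ be the least positive integer for which the entries of
\begin{equation}\label{norm}
(P_0,Q_0,R_0):=\left(\frac{E_2^*(\z)}{\rho},\frac{E_4(\z)}{\rho^2},\frac{E_6(\z)}{\rho^3}\right),\qquad \rho:=\frac{\Omega^2}{s\sqrt{|D|}},
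\end{equation}
are algebraic integers. Put $K=\Q(P_0,Q_0,R_0)$ and $\kappa=-|D|^3\Delta(\z)\neq0$. As $2y=\sqrt{|D|}$, Lemma \ref{taylor} becomes
\begin{equation}\label{cF}
c_\z(\Delta,m)=\frac{\kappa}{m!}\left(\frac{-2\pi\Omega^2}{s}\right)^mF_m(P_0,Q_0,R_0).
\end{equation}
For $D\in\mathscr D$, the table in \cite[p.~87]{Za} gives $s=1$ and the following values.\footnote{The examples in the arXiv version of \cite{OR} misprint the values for $D=-19$ and the last value for $D=-20$.}
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|ccc}
D&P_0&Q_0&R_0\\ \hline
-3&0&0&3^2\cdot24\\
-4&0&4\cdot12&0\\
-7&3&7\cdot15&7^2\cdot27\\
-8&4&8\cdot20&8^2\cdot28\\
-11&8&11\cdot32&11^2\cdot56\\
-15&6+3\sqrt5&15(15+12\sqrt5)&15^2(42+63/\sqrt5)\\
-19&24&19\cdot96&19^2\cdot216\\
-20&12+4\sqrt5&20(40+12\sqrt5)&20^2(72+112/\sqrt5)\\
-24&12+12\sqrt2&24(60+24\sqrt2)&24^2(84+72\sqrt2)
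\end{array}
\end{equation}

\section{The recursive formula}\label{srec}

In this section the subscripts $P,Q,R$ denote partial derivatives. We begin with a case of the familiar $\mathfrak{sl}_2$ relation for quasimodular forms \cite[\S 5.3]{Za}.

\begin{lemma}\label{lower}
For $n\geqslant 1$ we have $12(F_n)_P=n(n+11)F_{n-1}$.
\end{lemma}

\begin{proof}
Write $F=F_n$. The definition of $F_{n+1}$ and Euler's identity say that
\begin{align}
12F_{n+1}&=12PF+(P^2-Q)F_P+4(PQ-R)F_Q+6(PR-Q^2)F_R,\label{step}\\
nF&=PF_P+2QF_Q+3RF_R.\label{euler}
\end{align}
Differentiating \eqref{step} with respect to $P$ and using \eqref{euler}, we get
$$
12(F_{n+1})_P=(\partial+P)(12F_P)+(2n+12)F.
$$
The case $n=1$ is clear, and $n(n+11)+2n+12=(n+1)(n+12)$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rec}]
Eliminating $F_Q$ between \eqref{step} and \eqref{euler} gives
\begin{equation}\label{elim}
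12QF_{n+1}=\bigl(12PQ+2n(PQ-R)\bigr)F+6(R^2-Q^3)F_R+(2PR-P^2Q-Q^2)F_P .
\end{equation}
Suppose $D\neq-3$. Then $Q_0\neq 0$, because $E_4$ vanishes only on the orbit of $\z_{-3}$. Set
$$
q_n(t):=(12Q_0)^nF_n(P_0,Q_0,R_0+t).
$$
By \eqref{elim} and Lemma \ref{lower}, these polynomials satisfy $q_0=1$, $q_1=a_1$ and \eqref{qrec} with
\begin{alignat*}{2}
a_1&=12P_0Q_0,&\qquad a_2&=2(P_0Q_0-R_0-t),\\
a_3&=6\bigl((R_0+t)^2-Q_0^3\bigr),&\qquad a_4&=Q_0\bigl(2P_0(R_0+t)-P_0^2Q_0-Q_0^2\bigr).
\end{alignat*}
All four lie in $\OO_K[t]$, and \eqref{cF} is the required formula with $\lambda=-\pi\Omega^2/(6sQ_0)$.

For $D=-3$, set $q_n(t):=12^nF_n(0,t,1)$ and eliminate $F_R$ instead. This gives \eqref{qrec} with
$$
(a_1,a_2,a_3,a_4)=\bigl(0,\,-2t^2,\,4(t^3-1),\,-t\bigr).
$$
By homogeneity $F_m(0,0,216)=2^{-m}q_m(0)$, so \eqref{cF} gives $\lambda=-\pi\Omega^2$.
\end{proof}

\begin{remark}
For $D=-3$ our polynomials are those of \cite{OR}, and for $D=-4$ they differ by a rescaling. For $D<-4$ the polynomials $p_n$ of \cite[\S 5.3]{OR} correspond to another line: in the notation used there, $p_n(t)=(12m_2)^nF_n(m_1t/m_2,1,t)$. Their recursion also follows from \eqref{elim} and Lemma \ref{lower}, since on that line $F_R=dF/dt-(m_1/m_2)F_P$.
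\end{remark}

\section{Non-vanishing at CM points}\label{scm}

\subsection{Three congruences}
Put
$$
X:=\partial P=\frac{P^2-Q}{12},\qquad Y:=\partial X=\frac{P^3-3PQ+2R}{72}.
$$
Direct differentiation with \eqref{ram} gives
\begin{align}
12\,\partial(PQ-R)&=5\,(P^2Q-2PR+Q^2),\label{d5}\\
12\,\partial(PR-Q^2)&=7\,(P^2R-2PQ^2+QR),\label{d7}\\
\partial Y=\tfrac1{288}(P^4-6P^2Q+8PR-3Q^2)&=PY-\tfrac32X^2.\label{chazy}
\end{align}
The first two identities are instances of the congruence $\partial^2E_{l-1}\equiv0\bmod l$, which is used in \cite[\S 3]{LS} to study non-split primes. The third is Chazy's equation \cite{Ch}.

\begin{prop}\label{cong}
For all $m\geqslant 0$,
\begin{enumerate}
\item $F_{m+4}\equiv Q^2F_m$ modulo the ideal $(5,\,PQ-R)$ of $\Z[\frac16][P,Q,R]$;
\item $F_{m+3}\equiv RF_m$ modulo the ideal $(7,\,PR-Q^2)$ of $\Z[\frac16][P,Q,R]$;
\item $F_{m+1}\equiv PF_m$ modulo the ideal $(X,Y)$ of $\Z[P,X/2,Y/2]$.
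\end{enumerate}
\end{prop}

\begin{proof}
In each case let $A$ be the ring and $I$ the ideal, and write the claim as $F_{m+r}\equiv HF_m$. By \eqref{ram} and \eqref{d5}--\eqref{chazy}, $\partial$ preserves both $A$ and $I$, so $\partial+P$ acts on $A/I$. By \eqref{ram} we have $\partial H\in I$, so this action commutes with multiplication by $H$. Finally $F_r\equiv H$ by \eqref{first}. Hence
$$
F_{m+r}\equiv(\partial+P)^mH\equiv H\,(\partial+P)^m1=HF_m. \qedhere
$$
\end{proof}

\begin{remark}
Proposition \ref{cong} is modelled on classical congruences for $\tau(n)$, for which see Swinnerton-Dyer \cite{SD}. These show that $\Delta$ is fixed modulo $5$, $7$ and $6$ by the fourth, third and first powers of $q\,d/dq$, respectively.
\end{remark}

\subsection{The nine points}

\begin{proof}[Proof of Theorem \ref{nine}]
Let $f_m$, $X_0$, $Y_0$ be the values of $F_m$, $X$, $Y$ at the point $(P_0,Q_0,R_0)$ listed in \eqref{table}. By \eqref{cF} we must show that $f_m\neq0$ for each non-trivial index $m$.

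\smallskip
\emph{The case $D=-4$.} Here $P_0Q_0-R_0=0$ and $Q_0=48$, so Proposition \ref{cong}(i) gives $f_{m+4}\equiv-f_m\bmod 5$. Since $f_0=1$ and $f_2=-4$, no $f_{2m}$ vanishes.

\smallskip
\emph{The cases $D=-3,-19,-24$.} Reduce to $\Z/7\Z$, sending $\sqrt2$ to $3$ when $D=-24$. Then $(P_0,Q_0,R_0)$ becomes
$$
(0,0,6),\qquad(3,4,3),\qquad(6,4,5)
$$
respectively. Each triple has $P_0R_0\equiv Q_0^2$ and $R_0\not\equiv0$. By Proposition \ref{cong}(ii), $f_m\not\equiv0$ therefore implies $f_{m+3}\not\equiv 0$. As $f_0=1$, this settles $D=-3$. For $D=-19$ and $-24$ it remains to note that $(f_0,f_1,f_2)\equiv(1,3,3)$ and $(1,6,6)$.

\smallskip
\emph{The cases $D=-7,-15,-8,-11,-20$.} Here we find
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|ccccc}
D&-7&-15&-8&-11&-20\\ \hline
X_0&-8&-12-12\sqrt5&-12&-24&-48-12\sqrt5\\
Y_0&24&108+12\sqrt5&24&78&264+24\sqrt5\\
\mathrm N_{K/\Q}(P_0)&3&-9&4&8&64\\
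l&2&2&3&3&3
\end{array}
$$
In each column $X_0,Y_0\in2l\,\OO_K$, while $P_0$ is prime to $l$. Proposition \ref{cong}(iii) gives $f_m\equiv P_0^m\not\equiv0\bmod l\,\OO_K$ for all $m$.
\end{proof}

This completes the proofs of Theorems \ref{rec} and \ref{nine}.

\section{Arithmetic at other CM points}\label{sarith}

To reach further discriminants we need a substitute for the table \eqref{table}. Let $l$ be a prime that splits in $\Q(\sqrt D)$, and fix a valuation $v$ of $\overline\Q$ above $l$. The words \emph{integral} and \emph{unit} now refer to $v$, and congruences between algebraic numbers are taken modulo its maximal ideal. Define $(P_1,Q_1,R_1)$ as in \eqref{norm}, but with $\rho$ a sixth root of $\Delta(\z)$. These numbers are algebraic, with
$$
Q_1^3-R_1^2=1728,\qquad j(\z)=Q_1^3 .
$$

The next proposition is a form of Katz's comparison theorem \cite[8.0.9]{Ka}; see also \cite[Lemma 1]{DG}. We give a direct proof that includes $l=2,3$. It rests on two classical devices: approximating $E_2$ by $E_2(z)-NE_2(Nz)$, as in Serre's theory of $p$-adic modular forms \cite{Se}, and proving integrality over the ring generated by $j$, as in \cite[Chapter 12]{La}.

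\begin{prop}\label{katz}
Let $F\in\Q[P,Q,R]$ be homogeneous of weight $2n$. If $F(E_2,E_4,E_6)$ has integral $q$-expansion, then $F(P_1,Q_1,R_1)$ is integral.
\end{prop}

\begin{proof}
Let $N=l^r$, where $r$ is a positive multiple of the class number, so large that $NF$ has integral coefficients. For an integer $e\geqslant0$ consider
$$
g(z):=\frac{F\bigl(E_2(z)-NE_2(Nz),E_4(z),E_6(z)\bigr)^6}{\Delta(z)^n}\left(\frac{\Delta(z)}{\Delta(Nz)}\right)^e .
$$
Replacing $E_2$ by $E_2^*$ does not change $g$, so $g$ is a modular function for $\Gamma_0(N)$, holomorphic on $\HH$. For $\gamma\in\Gamma$, the function $g(\gamma z)$ is obtained by replacing $E_2(Nz)$ and $\Delta(Nz)$ with
$$
d^{-2}E_2\Bigl(\frac{az+b}{d}\Bigr)\quad\text{and}\quad d^{-12}\Delta\Bigl(\frac{az+b}{d}\Bigr),
$$
for some integers $a,b,d$ with $ad=N$ and $d>0$. If $d=1$, its expansion is integral by the choice of $N$. If $d>1$, the factor $d^{12e}$ makes it integral once $e$ is large. The elementary symmetric functions of the $g(\gamma z)$, for $\gamma\in\Gamma_0(N)\backslash\Gamma$, are then polynomials in $j$ with integral coefficients. As $j(\z)$ is an algebraic integer, $g$ takes integral values on $\Gamma\z$.

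Let $\mathfrak l$ be the prime of $\OO=\Z\z+\Z$ below $v$, and write $\mathfrak l^r=(\alpha)$, so that $N=\alpha\overline\alpha$. Since $l$ splits, $\overline\alpha$ is a unit at $v$ and $\OO/\overline\alpha\OO$ is cyclic of order $N$. Choosing a basis of $\OO$ adapted to $\overline\alpha\OO$ gives a point $z\in\Gamma\z$ with $\Z Nz+\Z=\overline\alpha(\Z z+\Z)$. There $E_2^*(Nz)=\overline\alpha^{-2}E_2^*(z)$ and $\Delta(Nz)=\overline\alpha^{-12}\Delta(z)$, so
$$
g(z)=\overline\alpha^{12e}\,F\bigl((1-\alpha/\overline\alpha)P_1,Q_1,R_1\bigr)^6 .
$$
Thus $F((1-\alpha/\overline\alpha)P_1,Q_1,R_1)$ is integral. Now let $r\to\infty$, so that $v(\alpha/\overline\alpha)\to\infty$.
\end{proof}

We also use Deuring's reduction theorem \cite[Chapter 13, \S 4]{La}: if an elliptic curve has complex multiplication by an order in a field where $l$ splits, then that field is the endomorphism algebra of its good reduction at $v$. Hence two such curves with congruent $j$-invariants have the same CM field.

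\begin{proof}[Proof of Theorem \ref{split}]
By Theorem \ref{nine} we may assume $D\notin\mathscr D$. We show that every $f_m:=F_m(P_1,Q_1,R_1)$ is a unit. Proposition \ref{katz} shows that $P_1,Q_1,R_1$ are integral. Recall that evaluation at $(E_2,E_4,E_6)$ turns $\partial$ into $q\,d/dq$.

\smallskip
\emph{The cases $l=2,3$.} Since $E_2\equiv1\bmod24$, Proposition \ref{katz} shows that the values $\xi,\eta$ of $X/24$, $Y/24$ at $(P_1,Q_1,R_1)$ are integral. Substituting $Q=P^2-12X$ and $R=P^3-18PX+36Y$ into $Q_1^3-R_1^2=1728$ gives
$$
1=-P_1^3\eta+36\bigl(P_1^2\xi^2-384\xi^3+12P_1\xi\eta-12\eta^2\bigr).
$$
So $P_1$ is a unit, and $f_m\equiv P_1^m$ by Proposition \ref{cong}(iii).

\smallskip
\emph{The case $l=7$.} Since $E_6\equiv1\bmod7$, Proposition \ref{katz} applies to $\partial R/7$ and gives $P_1R_1\equiv Q_1^2$. As $Q_1^3-R_1^2$ is a unit, so is $R_1$. By Proposition \ref{cong}(ii) it suffices to show that $f_1f_2\not\equiv0$. If this fails, \eqref{first} gives $Q_1^3/R_1^2\equiv0$ or $-1$, so $j(\z)\equiv0$ or $3$. These are the residues of $0$ and $-2^{15}\cdot3\cdot5^3$, the $j$-invariants of discriminants $-3$ and $-27$. Deuring's theorem forces $D=-3$, which was excluded.

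\smallskip
\emph{The case $l=5$.} In the same way, $E_4\equiv1\bmod5$ gives $P_1Q_1\equiv R_1$, and $Q_1$ is a unit. By Proposition \ref{cong}(i) it suffices to show that $f_1f_2f_3\not\equiv0$. If this fails, \eqref{first} gives $P_1^2/Q_1\equiv0$, $2$ or $4$, so
$$
j(\z)\equiv \frac{3}{1-P_1^2/Q_1}\equiv3,\ 2\text{ or }4 .
$$
These are the residues of $j(\z_{-4})=12^3$, $j(\z_{-11})=-32^3$ and $j(\z_{-19})=-96^3$. Deuring's theorem forces $D\in\{-4,-11,-19\}$, which was also excluded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} J. Chazy, \emph{Sur les \'equations diff\'erentielles du troisi\`eme ordre et d'ordre sup\'erieur dont l'int\'egrale g\'en\'erale a ses points critiques fixes}, Acta Math. \textbf{34} (1911), 317--385.

\bibitem{DG} B. Datskovsky and P. Guerzhoy, \emph{$p$-adic interpolation of Taylor coefficients of modular forms}, Math. Ann. \textbf{340} (2008), 465--476.

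\bibitem{Ge} J. Geng, \emph{Recurrence formulas for Taylor expansions at CM points on genus-one and genus-two Shimura curves}, arXiv:2611.28257.

\bibitem{GMR} P. Guerzhoy, M. H. Mertens and L. Rolen, \emph{Periodicities for Taylor coefficients of half-integral weight modular forms}, Pacific J. Math. \textbf{307} (2020), 137--157.

\bibitem{Ka} N. M. Katz, \emph{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. (2) \textbf{104} (1976), 459--571.

\bibitem{La} S. Lang, \emph{Elliptic functions}, 2nd ed., Graduate Texts in Math. 112, Springer, 1987.

\bibitem{LS} H. Larson and G. Smith, \emph{Congruence properties of Taylor coefficients of modular forms}, Int. J. Number Theory \textbf{10} (2014), 1501--1518; arXiv:1406.2999.

\bibitem{Le} D. H. Lehmer, \emph{The vanishing of Ramanujan's function $\tau(n)$}, Duke Math. J. \textbf{14} (1947), 429--433.

\bibitem{OR} C. O'Sullivan and M. S. Risager, \emph{Non-vanishing of Taylor coefficients and Poincar\'e series}, Ramanujan J. \textbf{30} (2013), 67--100; arXiv:1008.5092.

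\bibitem{Pe} H. Petersson, \emph{Einheitliche Begr\"undung der Vollst\"andigkeitss\"atze f\"ur die Poincar\'eschen Reihen von reeller Dimension bei beliebigen Grenzkreisgruppen von erster Art}, Abh. Math. Sem. Hansischen Univ. \textbf{14} (1941), 22--60.

\bibitem{VZ} F. Rodriguez Villegas and D. Zagier, \emph{Square roots of central values of Hecke $L$-series}, in: Advances in number theory (Kingston, 1991), Oxford Univ. Press, 1993, 81--99.

\bibitem{Se} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, in: Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 191--268.

\bibitem{SD} H. P. F. Swinnerton-Dyer, \emph{On $l$-adic representations and congruences for coefficients of modular forms}, in: Modular functions of one variable III, Lecture Notes in Math. 350, Springer, 1973, 1--55.

\bibitem{Za} D. Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of modular forms, Universitext, Springer, 2008, 1--103.

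\end{thebibliography}

\end{document}
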